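\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Ch{\widehat{\mathbb C}}
\def\phi{\varphi}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\title{\textbf{\Large A short proof that area-minimizing projective planes\\ have no branch points}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gulliver proved that a minimal surface $f:\R P^2\to M^3$ of least area among
homotopically nontrivial mappings is an immersion. We give a short,
self-contained proof. The fundamental theorem of branched immersions, its
nonorientable extension and the Riemann--Hurwitz formula are replaced by one
explicit rational function: the product of the points of the Riemann sphere
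which parameterize the same oriented piece of surface. The local analysis is
reduced to the Hartman--Wintner lemma for the flat Laplacian.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a smooth Riemannian $3$-manifold, which need not be
compact, complete or orientable, and $\Sigma$ is a connected surface with a
conformal structure. In a conformal coordinate $z=x+iy$ on $\Sigma$ and local
coordinates on $M$, a smooth mapping $f:\Sigma\to M$ is {\bf harmonic} if
\begin{equation}\label{harm}
\Delta f^k+\Gamma^k_{ij}(f)\,\nabla f^i\cdot\nabla f^j=0,
\end{equation}
where $\Delta$ and $\nabla$ are the flat operators of the $z$-plane, and
{\bf conformal} if
\begin{equation}\label{conf}
|f_x|=|f_y|=:\lambda,\qquad \langle f_x,f_y\rangle=0 .
\end{equation}
As in \cite{G13}, a nonconstant mapping with both properties is called a
{\em conformally parameterized minimal surface} (CMS). The zeros of $df$ are
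its {\bf branch points}. Elsewhere it is an immersion with zero mean
curvature. The {\bf area} of a mapping is
$A(f)=\int_\Sigma|f_x\wedge f_y|\,dx\,dy$.

Our purpose is to give a simpler proof of the main theorem of \cite{G13}.

\begin{thm}[Gulliver]\label{main}
Let $\Sigma$ be homeomorphic to $\R P^2$. If a CMS $f:\Sigma\to M$ minimizes
area in the class of mappings $\Sigma\to M$ that are not null-homotopic, then
$f$ is an immersion.
\end{thm}

Our comparison mappings will be continuous and of class $W^{1,2}$, but it is
enough to assume that $f$ minimizes among smooth mappings. Indeed, by
embedding $M$ in a Euclidean space, mollifying and projecting, one
approximates a continuous $W^{1,2}$ mapping uniformly and in $W^{1,2}$ by
smooth ones. These are eventually homotopic to it, and their areas converge
to its area.

A branch point is called {\bf false} if near it $f$ is a branched covering of
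an embedded surface, and {\bf true} otherwise. True branch points of
minimizers were excluded by Osserman \cite{O}, by cutting along an arc of
self-intersection, and in Riemannian manifolds by Gulliver \cite{G73}; see
also Alt \cite{Alt72}, \cite{Alt73} and Micallef and White \cite{MW}. For
false branch points, \cite{G13} quotes the fundamental theorem of branched
immersions \cite{GOR}, \cite{G75}, which constructs a quotient surface of
$\Sigma$. It extends that theorem to nonorientable surfaces, and then
identifies the quotient by the Riemann--Hurwitz formula and the
classification of surfaces. Quotient surfaces are also the basis of Sagman's
factorization theorem for harmonic maps \cite{S}.

We keep the division into two cases, but construct no quotient surface. On the
double cover $\Ch$ of $\Sigma$, write $z\sim z'$ if the two points
parameterize the same oriented piece of surface. Then
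\[
R(z)=\prod_{z'\sim z}z'
\]
is a rational function which commutes with the antipodal map, and $f$ factors
through it (Section \ref{false}). The local work also becomes shorter
(Section \ref{local}). Read in the conformal parameter of one sheet, the
height between two sheets satisfies $|\Delta v|\le C(|v|+|\nabla v|)$, so no
asymptotic theory for equations with variable leading coefficients is needed.
This one estimate gives both the arc of self-intersection at a true branch
point and the unique continuation needed for $R$. The surgery along the arc
is a two-line formula. The only result about singularities that we quote is
the Hartman--Wintner lemma, which is already needed to see that branch points
are isolated.

Several ingredients are due to others. The normal form \eqref{normal} and the
use of the Hartman--Wintner method on the difference of two sheets appear in
\cite{G73} and \cite{MW}. Theorem \ref{true} is the Osserman--Gulliver
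theorem, and our proof is a variant of Osserman's surgery. The relation $\sim$
comes from \cite{GOR}. Taking symmetric functions of a fibre is the classical
device in the proof of L\"uroth's theorem; we do not know of an earlier use of
it for branch points of minimal surfaces.

\section{Local analysis of branch points}\label{local}

We use the following form of \cite[Theorems 1 and 2]{HW}; see also
\cite[Section 3.1]{DHT}.

\begin{lem}[Hartman--Wintner]\label{HW}
Let $v$ be a $C^2$ mapping from a neighborhood of $0\in\C$ to $\R^k$, with
$v(0)=0$ and $|\Delta v|\le C(|v|+|\nabla v|)$. Then either $v\equiv0$ near
$0$, or
\[
\partial v/\partial z=c\,z^{N-1}+o(|z|^{N-1})
\]
for some integer $N\ge1$ and some $c\in\C^k\setminus\{0\}$.
\end{lem}

Let $f$ be a CMS and $p\in\Sigma$, and center the coordinates at $p$ and
$f(p)$. By \eqref{harm}, the lemma applies to $f$. It shows that the open set
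where $f$ is locally constant is also closed, hence empty. So
$f_z=cz^{m-1}+o(|z|^{m-1})$ with $c\neq0$ and $m\ge 1$. By \eqref{conf},
$\Re c$ and $\Im c$ are orthogonal and of equal length. After a linear change
of coordinates in $M$ we therefore have $f=(P,h)\in\C\times\R$, with
\begin{equation}\label{lead}
P(z)=z^m+O(|z|^{m+1}),\qquad h(z)=O(|z|^{m+1}).
\end{equation}
Since $f$ is smooth, Taylor's theorem allows these expansions to be
differentiated twice. The branch points are the points with $m\ge2$. They are
isolated, and so are the points of each fibre of $f$.

The function $P/z^m=1+O(|z|)$ has bounded gradient. Hence
$w=z\,(P/z^m)^{1/m}$ is a $C^1$ coordinate with $dw(0)=\mathrm{id}$. It is
smooth for $z\ne0$, and also at $0$ if $m=1$. In this coordinate
\begin{equation}\label{normal}
f=(w^m,\phi(w)).
\end{equation}

\begin{lem}\label{sheets}
Let $f_1,f_2$ be CMS's defined near $0\in\C$ which satisfy \eqref{lead} with
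the same $m\ge1$ and in the same coordinates on $M$. Let $w_j,\phi_j$ be as in
\eqref{normal}, and put $\Phi=\phi_1-\phi_2$. Then either
\begin{itemize}
\item[\rm(a)] $f_1=f_2\circ\sigma$ for a holomorphic germ
$\sigma(z)=z+O(z^2)$, or
\item[\rm(b)] $\partial\Phi/\partial w=c\,w^{N-1}+o(|w|^{N-1})$ for some
$N\ge1$ and $c\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Near a value $w\ne0$, the two surfaces are graphs of functions $u_j(\xi)$,
where $\xi=w^m$ and $u_j(w^m)=\phi_j(w)$. Write $D$ for derivatives in $\xi$,
and $r=|w|$, which is comparable to $|z|$ on either surface. By \eqref{lead},
$dP_j$ multiplies all lengths by factors comparable to $r^{m-1}$, and
$|\nabla^2P_j|\le Cr^{m-2}$. Differentiating $h_j=u_j\circ P_j$ twice gives
\begin{equation}\label{bounds}
|Du_j|\le Cr,\qquad
|D^2u_j|\le Cr^{2-2m}\,(r^{m-1}+r\cdot r^{m-2})\le Cr^{1-m}.
\end{equation}
Both functions solve the minimal surface equation
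\[
a^{kl}(\xi,u,Du)\,D_{kl}u=b(\xi,u,Du),
\]
where $a^{kl}$ and $b$ are smooth and $(a^{kl})$ is the inverse of the metric
induced on the graph. Put $V=u_1-u_2$ and evaluate $a^{kl}$ on $u_1$.
Subtracting the two equations gives
\[
|a^{kl}D_{kl}V|\le C(1+|D^2u_2|)(|V|+|DV|)\le Cr^{1-m}(|V|+|DV|).
\]

Now let $v(z)=\Phi(w_1(z))$, so that locally $v=V\circ P_1$. Conformality of
$f_1$ says that $\nabla P_1^k\cdot\nabla P_1^l=\lambda^2a^{kl}$, with
$\lambda\le Cr^{m-1}$. Harmonicity gives $|\Delta P_1|\le C\lambda^2$.
Therefore, for $z\neq0$,
\[
|\Delta v|=\bigl|\lambda^2a^{kl}D_{kl}V+D_kV\,\Delta P_1^k\bigr|
\le Cr^{m-1}(|V|+|DV|)\le C(|v|+|\nabla v|).
\]
If $m=1$, then $v$ is smooth. If $m\ge2$, then \eqref{bounds} gives
$\nabla v=O(r^m)$ and $\nabla^2v=O(r^{m-1})$, so $v$ is $C^2$ across $0$.
Thus Lemma \ref{HW} applies to $v$.

Since $w_1$ is $C^1$ and $dw_1(0)=\mathrm{id}$, the second alternative of that
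lemma gives (b). If $v\equiv0$, then $\sigma=w_2^{-1}\circ w_1$ satisfies
$f_1=f_2\circ\sigma$ and $d\sigma(0)=\mathrm{id}$. It preserves orientation,
and it is conformal away from $0$ because $f_1$ and $f_2$ are. So it is
holomorphic, which gives (a).
\end{proof}

We can now exclude true branch points. We state the conclusion in the form in
which it will be used.

\begin{thm}\label{true}
Let $\Sigma$ be closed, and let the CMS $f:\Sigma\to M$ have least area in its
homotopy class. Then at each branch point $p$ there is a holomorphic germ
$\tau\ne\mathrm{id}$ with $\tau(p)=p$ and $f\circ\tau=f$.
\end{thm}

\begin{proof}
Let $\zeta=e^{2\pi i/m}\neq1$. Apply Lemma \ref{sheets} to $f_1(z)=f(z)$ and
$f_2(z)=f(\zeta z)$. Here $w_2(z)=\zeta^{-1}w_1(\zeta z)$, so
$\Phi(w)=\phi(w)-\phi(\zeta w)$. In case (a) we take $\tau=\zeta\sigma$. We
show that in case (b) the area can be decreased.

\medskip\noindent
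{\em A double arc.} In polar coordinates $w=re^{i\theta}$, (b) gives
$\Phi_r=O(r^{N-1})$ and
\[
\Phi=\tfrac2N r^N\Re(ce^{iN\theta})+o(r^N),\qquad
\Phi_\theta=-2r^N\Im(ce^{iN\theta})+o(r^N).
\]
Fix a short interval centered at a zero of $\Re(ce^{iN\theta})$. If $\rho$ is
small, then for $0<r\le\rho$ the function $\Phi$ has exactly one zero
$\theta(r)$ in this interval. By the implicit function theorem, $\theta(r)$ is
smooth and $r\theta'(r)$ is bounded. By \eqref{normal}, the arcs
$\gamma(r)=re^{i\theta(r)}$ and $\zeta\gamma(r)$ have the same image
\[
\alpha(t)=f(\gamma(\rho t))=f(\zeta\gamma(\rho t)),\qquad 0\le t\le1 .
\]
They cut the disk $B=\{|w|\le\rho\}$ into two closed sectors $S^+$ and $S^-$.
We take $\rho$ so small that $f(B)$ lies in a coordinate ball $U$.

\medskip\noindent
{\em Moving one sector.} The outward unit conormals of $f|_{S^+}$ along
$\gamma$ and $\zeta\gamma$ are two vector fields $\nu_1,\nu_2$ along $\alpha$.
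Since $d\Phi\ne0$ on $\gamma\setminus\{0\}$, the two tangent planes along
$\alpha$ are distinct, and so $\nu_1+\nu_2\ne0$. By \eqref{normal}, the point
$\alpha(\frac12)$ is not in $f(\partial B)\cup\{f(p)\}$. Choose a vector field
$X$ supported near $\alpha(\frac12)$, inside $U$ and away from this set, with
$\int_\alpha\langle X,\nu_1+\nu_2\rangle<0$. Let $\psi_s$ be its flow. Since
$f$ has zero mean curvature, the first variation formula gives
\begin{equation}\label{var}
\frac{d}{ds}\Big|_{s=0}A(\psi_s\circ f|_{S^+})
=\int_\alpha\langle X,\nu_1+\nu_2\rangle<0 .
\end{equation}

\medskip\noindent
{\em Keeping the other sector fixed.} The map
$re^{it}\mapsto re^{i(t+\theta(r))}$ is bi-Lipschitz, because $r\theta'$ is
bounded. After also rescaling angles and radii, we obtain a bi-Lipschitz
identification of $B$ with the square $\{|x|+|y|\le1\}$, under which $S^\pm$
is the half $\pm y\ge0$ and $f(x,0)=\alpha(|x|)$. For $y\ge0$ define
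\[
g(x,\pm y)=
\begin{cases}
\alpha(1-2y), & 2y\le 1-|x|,\\[2pt]
f\bigl(x,\pm(2y-1+|x|)\bigr), & 2y\ge 1-|x|.
\end{cases}
\]
The two formulas agree where both apply, so $g$ is Lipschitz, and $g=f$ on
$\partial B$. The first formula has values in a curve and contributes no area.
The second is a reparameterization of $f|_{S^\pm}$.

On the common edge $y=0$ of the two sectors, $g$ is {\em constant}, equal to
$\alpha(1)\in f(\partial B)$. Since $\psi_s$ fixes $f(\partial B)$ pointwise,
we obtain a Lipschitz mapping $g_s:\Sigma\to M$ by using $\psi_s\circ g$ on
$S^+$, $g$ on $S^-$, and $f$ outside $B$. It is homotopic to $f$, since the
two differ only on $B$, which both map into $U$. By \eqref{var}, for small
$s>0$,
\[
A(g_s)-A(f)=A(\psi_s\circ f|_{S^+})-A(f|_{S^+})<0 .
\]
This contradicts the minimality of $f$.
\end{proof}

\section{False branch points and the product formula}\label{false}

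In this section $\Sigma=\Ch/\iota$, where $\iota(z)=-1/\bar z$ is the
antipodal map. A rational function which commutes with $\iota$, such as $z^3$,
induces a mapping $\pi:\Sigma\to\Sigma$. Composing an immersed minimal
projective plane with such a mapping creates false branch points and
multiplies the area by the degree. We show that the symmetry found in Theorem
\ref{true} always comes from a composition of this kind.

\begin{thm}\label{factor}
Let $f:\Ch/\iota\to M$ be a CMS. Suppose that $f\circ\tau=f$ for a holomorphic
germ $\tau\ne\mathrm{id}$ fixing a point $p$. Then $f=\tilde f\circ\pi$, where
$\pi$ is induced by a rational function of odd degree $d\ge3$, and
$\tilde f:\Ch/\iota\to M$ is a continuous $W^{1,2}$ mapping with
$A(\tilde f)=A(f)/d$.
\end{thm}

\begin{proof}
Let $F=F\circ\iota:\Ch\to M$ be the lift of $f$. It has finitely many branch
points and finite fibres. So the union $Z$ of the fibres which contain a
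branch point is finite. Its complement $\Omega$ is connected and
$\iota$-invariant, and $F$ is an immersion on $\Omega$. After a rotation of
the sphere we may assume $0,\infty\in\Omega$.

For $z,z'\in\Omega$, write $z\sim z'$ if there is a holomorphic germ $\sigma$
with $\sigma(z)=z'$ and $F\circ\sigma=F$. Such germs are invertible, so this
is an equivalence relation. Its classes are finite and are permuted by
$\iota$. Since $F$ is locally injective on $\Omega$, the only continuous germ
at $z$ which preserves $F$ and takes $z$ to $\iota z$ is $\iota$ itself, and
this is not holomorphic. Hence
\begin{equation}\label{anti}
z\not\sim\iota z\qquad\text{for all }z\in\Omega .
\end{equation}

\medskip\noindent
{\em The relation is closed.} Let $z_n\sim z_n'$ converge to $z,z'\in\Omega$.
Then $F(z)=F(z')$, and the oriented tangent planes at $z$ and $z'$ agree. As
$F$ is conformal, there are holomorphic coordinates centered at $z$ and $z'$
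in which the two germs of $F$ have the same differential at $0$. So Lemma
\ref{sheets} applies to them with $m=1$. For large $n$, the function $\Phi$
vanishes in a neighborhood of $w_1(z_n)$. This excludes (b), and (a) says that
$z\sim z'$.

\medskip\noindent
{\em The classes move holomorphically.} Fix $z_0\in\Omega$, and let
$\sigma_1,\dots,\sigma_d$ be the germs taking $z_0$ to the points of its
class. We claim that the class of each $z$ near $z_0$ consists of the $d$
distinct points $\sigma_j(z)$. Otherwise there are $z_n\to z_0$ and
$z_n'\sim z_n$, with $z_n'$ different from every $\sigma_j(z_n)$. Pass to a
subsequence such that $z_n'\to z'$. Then $F(z')=F(z_0)$, so $z'\in\Omega$, and
closedness gives $z'=\sigma_j(z_0)$ for some $j$. Since $F$ is injective near
$z'$, we get $z_n'=\sigma_j(z_n)$ for large $n$, a contradiction.

Thus $d$ is locally constant, hence constant on $\Omega$. Lifting $\tau$ to
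$\Ch$, we have $z\sim\tau(z)\ne z$ in a punctured neighborhood of a lift of
$p$. So $d\ge2$.

\medskip\noindent
{\em The product.} The function
\[
R(z)=\prod_{z'\sim z}z'
\]
is locally $\sigma_1\cdots\sigma_d$, so it is meromorphic on $\Omega$. By
\eqref{anti}, no class contains both $0$ and $\infty$. Hence the zeros of $R$
are the $d$ points equivalent to $0$, and they are simple. As $z$ tends to a
point of $Z$, the points $z'\sim z$ can accumulate only on $Z$, because
$F(z')=F(z)$. They therefore stay away from $0$ and $\infty$, and $R$ extends
across $Z$ with finite nonzero values. So $R$ is a rational function of degree
$d$. It is constant on each class, and each class has $d$ points. Consequently
{\em each class is an entire fibre of $R$}, and contains no critical point.

Since $\iota$ permutes the classes,
\[
R(\iota z)=\prod_{z'\sim z}\bigl(-1/\overline{z'}\,\bigr)
=(-1)^d\big/\,\overline{R(z)} .
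\]
If $d$ were even, any $z\in\Omega$ with $|R(z)|=1$ would satisfy
$R(\iota z)=R(z)$, and so $z\sim\iota z$, contrary to \eqref{anti}. Thus $d$
is odd and $R\circ\iota=\iota\circ R$. Let $\pi$ be the induced mapping of
$\Ch/\iota$.

\medskip\noindent
{\em The factorization.} The mapping $F$ is constant on the fibres of $R$ over
$R(\Omega)$, a set which omits only finitely many points. It is constant on
the remaining fibres as well, because $R$ is open and $F$ is continuous. So
$F=\tilde F\circ R$ with $\tilde F$ continuous. Over $R(\Omega)$, the map $R$
is a conformal covering with $d$ sheets. Hence $\tilde F$ is smooth there, and
its area and Dirichlet integral are those of $F$ divided by $d$. Being
continuous, and smooth with finite Dirichlet integral off a finite set,
$\tilde F$ is of class $W^{1,2}$. Finally,
$\tilde F\circ\iota\circ R=F\circ\iota=\tilde F\circ R$, so
$\tilde F\circ\iota=\tilde F$. Thus $\tilde F$ descends to the required
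mapping $\tilde f$.
\end{proof}

\section{The minimizer is an immersion}

\begin{proof}[Proof of Theorem \ref{main}]
By uniformization, the oriented double cover of $\Sigma$ is $\Ch$. The deck
transformation is an antiholomorphic involution without fixed points, so it is
conjugate to $\iota$, and we may take $\Sigma=\Ch/\iota$.

Suppose that $f$ has a branch point. Since $f$ has least area in its homotopy
class, Theorem \ref{true} provides a germ $\tau$ as in Theorem \ref{factor}.
So $f=\tilde f\circ\pi$ with $A(\tilde f)\le\frac13A(f)<A(f)$. A null-homotopy
of $\tilde f$ would give one of $f$. Hence $\tilde f$ is admissible and has
less area than $f$, a contradiction.
\end{proof}

\begin{rem}
We used only two properties of the class of admissible mappings: it is closed
under homotopy, and it contains $\tilde f$ whenever it contains
$\tilde f\circ\pi$. The same proof therefore applies, for instance, to a CMS
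of least area among mappings $\R P^2\to M$ which are nontrivial on the
fundamental group.
\end{rem}

\end{document}
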